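\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Example}[Theorem]{Example}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\tp{\mathrm{tp}}
\def\otp{\mathrm{otp}}
\def\eps{\varepsilon}
\def\ev#1{[\![#1]\!]}
\newenvironment{Proof}{\noindent{\bf Proof}\quad}{\quad$\square$\bigskip}

\title{Model Companions of Randomized Theories\\ with a Group Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T^R$ be the Keisler randomization of a complete theory $T$, and let $T^R_G$ describe its models with an action of a countable group $G$.
If $G$ is amenable, then $T^R_G$ has a model completion for every $T$.
For one automorphism, the completion just says that the automorphism is aperiodic on events.
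If $T$ is an unstable first order theory, then $T^R_G$ has a model completion only when $G$ is amenable.
The existence theorem holds for all metric theories with convex type spaces.
The theory of Banach spaces with an action of $G$ has a model companion if and only if $G$ is exact.
\end{abstract}

\section{Introduction}

Let $T_\sigma$ be the theory obtained from a model complete theory $T$ by naming an automorphism. For stable $T$, Chatzidakis and Pillay \cite{ChP} proved that the model companion of $T_\sigma$ is simple when it exists, and Baldwin and Shelah \cite{BS} determined when it exists.
For unstable $T$, Kikyo \cite{K} proved that there is no model companion if $T$ lacks the independence property, or if $T_\sigma$ has the amalgamation property. Kikyo and Shelah \cite{KS} proved the same for all theories with the strict order property. Thus dense orders, real closed fields, $p$-adic fields and the random graph have no axiomatizable generic automorphism.

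We show that this obstruction disappears, for all theories at once, when elements are replaced by random elements. We also determine the groups for which it returns.
Let $T^R$ be the randomization of $T$, a theory in continuous logic. If $G$ is amenable, then $T^R_G$ has a complete model completion with quantifier elimination, which is stable or NIP whenever $T$ is. For $G=\Z$ we give its axioms. If $T$ is an unstable first order theory, we prove the converse. So for such $T$,
\[
T^R_G\mbox{ has a model completion}\iff G\mbox{ is amenable.}
\]
In particular, the three non-existence theorems quoted above all fail in continuous logic.

The existence proof uses only that the type spaces of $T^R$ are convex. It therefore applies to the Urysohn sphere and the Gurarij space as well. For these two structures we also find the exact range of groups. The Gurarij space has a generic action of $G$ precisely when $G$ is exact, and the Urysohn sphere has one for every $G$.

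The reason behind the results can be seen in Kikyo's proofs. They use the formula $\exists x\,(\sigma(x)=x\wedge a<x<b)$, which is false for $b=\sigma^k(a)$ and becomes true in a limit of such pairs. For random elements, the failure at $b=\sigma^k(a)$ can be confined to an event of probability about $1/k$, so nothing jumps in the limit. For a non-amenable group we construct sequences along which the probability of failure stays bounded below. The rest of that argument, including the use of a Skolem hull, follows \cite{K}.

The earlier metric examples known to us are all stable. The closest is the theory of probability algebras, which is the randomization of a two-element structure. Berenstein and Henson \cite{BH} treated one automorphism by Rokhlin's lemma, and their unpublished extension to amenable groups is reported in \cite{BHI}. Free groups are treated in \cite{BHI}; see \cite{GST, Ib} for further groups and for the connection with affine logic. Amenable groups acting on Hilbert spaces and on $L_p$ lattices are treated in \cite{Be} and \cite{Sc}.

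Our model companions are theories in continuous logic, and we do not obtain new ones in classical logic. For non-amenable $G$ and general unstable $T$ we exclude a model completion. We exclude a model companion only for the random graph, or under the assumption of amalgamation.

\section{Preliminaries}

We use continuous logic as in \cite{BBHU}. The letters $x,y$ denote tuples of variables, and $G$ is a countable group with identity $1$.
Let $T$ be a complete theory in a language $L$. By an expansion by definitions we arrange that $L$ is relational and every formula is equivalent to an atomic one. If $T$ was model complete, this does not affect the existence of model companions below.

$T_G$ is the theory of models of $T$ with an action of $G$ by automorphisms, with a function symbol for each $g\in G$. It is universal-existential, so a model companion must axiomatize its existentially closed models. A model companion is a {\em model completion} if $T_G$ has the amalgamation property. This is automatic when the companion eliminates quantifiers.
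We write $U_G$ for the universal theory of substructures of models of $T$, equipped with an action of $G$.

\begin{Definition}{\rm
Let $x_G=(x_g)_{g\in G}$ be a family of copies of $x$. The group acts on formulas in $x_G$ by
$h\varphi(x_{g_1},\dots,x_{g_n})=\varphi(x_{hg_1},\dots,x_{hg_n})$.
A type in $S_{x_G}(T)$ is {\em invariant} if it gives $\varphi$ and $h\varphi$ the same value for all $\varphi$ and $h$. The compact space of invariant types is denoted by $I_x$.
The {\em orbit type} of a tuple $a$ in a model of $U_G$ is $\otp(a)=\tp_L((ga)_{g\in G})\in I_x$.
}\end{Definition}

If $(a_g)$ realizes an invariant type, the maps $a_g\mapsto a_{hg}$ define an action on the substructure it generates. So $I_x$ is the space of quantifier-free types of $U_G$.
The next lemma is a standard kind of criterion; compare \cite{GST} for probability algebras.

\begin{Lemma}\label{crit}
Assume the following.
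\begin{enumerate}
\item[{\rm (a)}] $U_G$ has the amalgamation property, also over the empty structure.
\item[{\rm (b)}] Every $L$-type over a model of $U_G$ is realized in a larger model of $U_G$.
\end{enumerate}
Then $T_G$ has a model companion if and only if the restriction map $I_{xy}\to I_y$ is open for all finite $x,y$. In that case the companion is complete and eliminates quantifiers.
\end{Lemma}

\begin{Proof}
By (b) and the Tarski--Vaught test, existentially closed models of $U_G$ are models of $T_G$. So $U_G$ and $T_G$ have the same model companion, if either has one.

For a quantifier-free formula $\psi(x,y)$ of $U_G$ and $p\in I_y$, put
\[
\psi^*(p)=\min\{\psi(q): q\in I_{xy},\ q|_y=p\}.
\]
The set $\{\psi^*\le t\}$ is closed by compactness, and $\{\psi^*<t\}$ is the image of $\{\psi<t\}$. Sets of the form $\{\psi<t\}$ are a basis of $I_{xy}$. Hence the restriction map is open if and only if every $\psi^*$ is continuous. By (a), every existentially closed model satisfies
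\begin{equation}\label{star}
\inf_x\psi(x,b)=\psi^*(\otp(b))\quad\mbox{for all }b.
\end{equation}
If the companion exists, (\ref{star}) and \L o\'s's theorem show that $\psi^*$ commutes with ultralimits, so it is continuous.
Conversely, a continuous $\psi^*$ is a uniform limit of quantifier-free formulas, so (\ref{star}) can be expressed by axioms. Added to $U_G$, these axioms give a theory with quantifier elimination which holds in all existentially closed models. It is therefore the model companion. It is complete because $I_\emptyset$ is a point.
\end{Proof}

Now let $T$ be a complete first order theory whose models have at least two elements. A model of $T^R$ consists of random elements of a model of $T$ over an atomless probability space. Each formula $\varphi$ and tuple $a$ give an event $\ev{\varphi(a)}$. The predicates are the probabilities $\mu\ev{\varphi(x)}$, and the distance is $\mu\ev{x\ne y}$. Every event has the form $\ev{a=b}$, and elements can be glued along a finite partition into events.

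\begin{Fact}[\cite{BK, BY1}]\label{rand}
$T^R$ is complete and eliminates quantifiers. For any tuple $x$, finite or not, $S_x(T^R)$ is the space of regular Borel probability measures on $S_x(T)$. The theory $T^R$ is stable if and only if $T$ is, and NIP if and only if $T$ is.
\end{Fact}

For a continuous theory $T$ there is a similar randomization, whose types are again the measures on $S_x(T)$ \cite{BY2}.

\section{Convex theories with an amenable group}

\begin{Definition}{\rm
A complete theory $T$ is {\em convex} if there is a set $\Phi$ of formulas, closed under substitution of variables, such that for every finite $x$ the map
$p\mapsto(\varphi(p))_{\varphi(x)\in\Phi}$
is injective on $S_x(T)$ and has convex image.
}\end{Definition}

By compactness the same then holds for infinite $x$. So every type space is a compact convex set, and the maps given by restricting or permuting variables are affine. We rescale so that the formulas in $\Phi$ are bounded by $1$ in absolute value.

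\begin{Example}{\rm
Every randomization is convex: take the formulas $\mu\ev{\varphi}$, or the expectations of formulas if $T$ is continuous.
The theory of the Urysohn sphere is convex, since its types are the pseudometrics bounded by $1$ on the variables \cite{U}.
The theory of the Gurarij space is convex, since its types are the seminorms on the span of the variables which give each variable norm at most $1$ \cite{BYH}.
}\end{Example}

We use two standard forms of amenability. One is F\o lner's condition. The other is Day's theorem that every action by affine homeomorphisms on a nonempty compact convex set has a fixed point.

\begin{Theorem}\label{th:convex}
If $T$ is convex and $G$ is amenable, then $T_G$ has a model completion. It is complete and eliminates quantifiers. If $T$ is stable or NIP, then so is the model completion.
\end{Theorem}

\begin{Proof}
We check the conditions of Lemma \ref{crit}.
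Let $B_1,B_2$ be models of $U_G$ extending $A$. Index variables by the union of $B_1$ and $B_2$, taken disjointly over $A$. The types extending both $\tp(B_1)$ and $\tp(B_2)$ form a nonempty compact convex set on which $G$ acts. A fixed point describes an amalgam. This proves (a).
For (b), let $r(x)$ be a type over $A$, and apply the same argument to the types over $A$ extending $\bigcup_g (gr)(x_g)$.

It remains to prove openness. Fix $q\in I_{xy}$ and let $p=q|_y$. Fix a nonempty finite $F\subset G$, formulas $\varphi_1,\dots,\varphi_m\in\Phi$ in the variables $x_Fy_F$, and $\eps>0$. We show that every $p'\in I_y$ near $p$ extends to some $q'\in I_{xy}$ with $|\varphi_i(q')-\varphi_i(q)|\le3\eps$ for all $i$.

By F\o lner's condition there is a nonempty finite $D\subset G$ with
\[
\Big|\bigcap_{f\in F}fD\Big|\ge(1-\eps)\Big|\bigcup_{f\in F}fD\Big|.
\]
Let $E=D^{-1}$, and consider the $L$-formula
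\[
\theta(x_E,y_E)=\max\{|k\varphi_i-\varphi_i(q)| : i\le m,\ kF\subset E\}.
\]
Since $q$ is invariant, $\theta(q)=0$. Hence the $L$-formula $\inf_{x_E}\theta$ vanishes at $p$. Let $p'\in I_y$ be any type at which it is less than $\eps$, and let $(b_g)$ realize $p'$ in a model of $T$. By invariance of $p'$, for each $t\in G$ this model contains tuples $(c^t_g)_{g\in tE}$ with
\[
\theta\big((c^t_{te})_{e\in E},(b_{te})_{e\in E}\big)<\eps .
\]

We combine these local solutions at random, using the min-hash rule of \cite{Br}. Give the elements of $G$ independent uniform labels in $[0,1]$. Let $t(g)$ be the element of $gD$ with the least label. Then $g\in t(g)E$, and we put $c_g=c_g^{t(g)}$.
Let $r$ be the average of the random type $\tp((c_g,b_g)_{g\in G})$, that is, $\varphi(r)$ is the expected value of $\varphi$ for each $\varphi\in\Phi$. On any finite set of variables this is a finite convex combination of types. So $r$ is a type, and it extends $p'$.

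Fix $h\in G$. With probability at least $1-\eps$, the least label on $\bigcup_f hfD$ is attained at some $t\in\bigcap_f hfD$. Then $t(hf)=t$ for all $f\in F$, and $t^{-1}hF\subset E$. In that event the value of $h\varphi_i$ is within $\eps$ of $\varphi_i(q)$. Therefore
\begin{equation}\label{near}
|(h\varphi_i)(r)-\varphi_i(q)|\le3\eps\quad\mbox{for all }h\in G,\ i\le m.
\end{equation}
The types which extend $p'$ and satisfy (\ref{near}) thus form a nonempty compact convex $G$-invariant set. A fixed point is the required $q'$.

Finally, every formula of the model completion is a uniform limit of continuous combinations of $L$-formulas evaluated at translates of the variables. Stability and NIP of formulas are preserved by these operations.
\end{Proof}

\begin{Corollary}\label{cor:rand}
For every complete theory $T$, first order or continuous, and every amenable $G$, the theory $T^R_G$ has a model completion.
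\end{Corollary}

For a single automorphism the axioms are explicit. Call a model of $T^R_\sigma$ {\em aperiodic} if for every $n\ge1$ it satisfies
\[
\inf_B\Big(|\mu(B)-1/n|+\sum_{0<i<n}\mu(B\cap\sigma^iB)\Big)=0,
\]
where $B$ ranges over events. Removing the overlaps from $B$, we may make $n$ consecutive translates of $B$ disjoint, with union of measure close to $1$.

\begin{Theorem}\label{th:axioms}
Let $T$ be a complete first order theory. The model completion of $T^R_\sigma$ is the theory of its aperiodic models.
\end{Theorem}

\begin{Proof}
Aperiodic models exist: let an irrational rotation act on the probability space. The conditions are existential, so by joint embedding they hold in every existentially closed model.

Conversely, let $M$ be aperiodic and let $N\models T^R_\sigma$ extend it. Take $b\in M$ and $c'\in N$. We must find $c\in M$ with $\otp(c,b)$ close to $\otp(c',b)$. Fix $\eps>0$ and finitely many formulas $\varphi(x_0,\dots,x_m,y_0,\dots,y_m)$ of $T$. Take $n>m/\eps$ and an event $B$ of $M$ such that the events $\sigma^{-i}B$, for $0\le i<n$, are disjoint and their union has measure greater than $1-\eps$.

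Without $\sigma$, $M$ is an elementary substructure of $N$. So there are $c_0,\dots,c_{n-1}\in M$ such that, for each of our formulas and each $i<n-m$,
\[
\mu\big(B\cap\ev{\varphi(c_i,\dots,c_{i+m},\sigma^ib,\dots,\sigma^{i+m}b)}\big)
\]
is within $\eps/n$ of the same expression with each $c_j$ replaced by $\sigma^jc'$.
Choose $c\in M$ equal to $\sigma^{-i}c_i$ on $\sigma^{-i}B$ for each $i<n$. Then $\sigma^ic=c_i$ on $B$, so the displayed number equals
\[
\mu\big(\sigma^{-i}B\cap\ev{\varphi(c,\dots,\sigma^mc,b,\dots,\sigma^mb)}\big).
\]
The corresponding identity holds for $c'$. The events $\sigma^{-i}B$ with $i<n-m$ miss a set of measure less than $2\eps$. Summing over $i$, the probabilities of $\varphi$ for $c$ and for $c'$ differ by at most $3\eps$.
\end{Proof}

\begin{Example}{\rm
Let $T$ be the theory of dense linear orders, of real closed fields, or of $\mathbb{Q}_p$. Then $T^R$ is unstable and NIP, and $T^R_\sigma$ has amalgamation. Nevertheless $T^R_\sigma$ has a model completion, and this completion is NIP.
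In the ordered cases, $\rho(x,y)=\mu\ev{x>y}$ satisfies the triangle inequality. On a strictly increasing sequence, $\rho(a_i,a_j)$ is $0$ for $i\le j$ and $1$ for $i>j$. This is the metric form of the strict order property.
}\end{Example}

\section{Unstable theories with a non-amenable group}

In this section $T$ is a complete first order theory. Fix a complete Skolemization $T_S$ in a language $L_S$, with constants for two distinct elements. A {\em process} in a countable tuple $y$ is an invariant regular Borel probability measure on $S_{y_G}(T_S)$. We think of it as the distribution of the type of a random family indexed by $G$.

\begin{Lemma}\label{limit}
Let $p_k$ be processes in $y$ converging to $p$. Let $q$ be a process in $xy$ with marginal $p$, and let $\theta(x_G,y_G)$ be an $L$-formula with $q(\theta)=1$. Suppose there is $\eps>0$ such that $r(\theta)\le1-\eps$ whenever $r$ is an invariant measure on $S_{x_Gy_G}(T)$ whose marginal is the $L$-reduct of some $p_k$. Then $T^R_G$ has no model completion.
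\end{Lemma}

\begin{Proof}
We first attach a model $H(p)$ of $T^R_G$ to each process $p$. Consider the space $S_{y_G}(T_S)\times[0,1)$, with the product of $p$ and Lebesgue measure. A {\em simple element} is a function on this space whose values are $L_S$-terms in $y_G$, and which is constant on the pieces of a finite partition into products of clopen sets and intervals. For a tuple $f$ of simple elements put
\[
\ev{\varphi(f)}=\{(r,u):\varphi(f(r,u))\in r\}.
\]
The axioms of $T^R$ listed in \cite[Section 2]{BK} hold. The Skolem terms supply witnesses, the two constants represent every event, and the interval makes the measure atomless. The group acts by shifting variables and preserves the measure. Let $H(p)$ be the resulting complete metric structure. The variables $y_1$ give a tuple $b$ in $H(p)$ whose orbit type is the $L$-reduct of $p$.

The set of simple elements does not depend on $p$, and the values $\mu\ev{\varphi(f)}$ depend continuously on $p$. Hence $H(p)$ embeds in a nonprincipal ultraproduct of the $H(p_k)$. It also embeds in $H(q)$. Both embeddings respect $b$.

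Suppose $T^*$ is a model completion of $T^R_G$. Extend each $H(p_k)$ to a model $N_k$ of $T^*$, and let $N$ be their ultraproduct. Amalgamate $N$ and $H(q)$ over $H(p)$. In the amalgam there is a tuple $c$ such that $\theta$ holds of the orbit of $(c,b)$ with probability $1$. As $N$ is existentially closed, it contains a tuple for which this probability exceeds $1-\eps$. By \L o\'s's theorem, so does some $N_k$. The orbit type of that tuple together with $b$ contradicts the hypothesis.
\end{Proof}

For theories without the independence property we need the following theorem.

\begin{Fact}[Gaboriau--Lyons \cite{GL}]\label{GL}
If $G$ is non-amenable, there is an essentially free measure-preserving action of the free group $\mathbb{F}_2$ on $[0,1]^G$, almost all of whose orbits are contained in orbits of the Bernoulli shift of $G$.
\end{Fact}

Identify $G$ with the orbit of a random point $\omega$ by $g\mapsto g^{-1}\omega$. This gives a random free action $*$ of $\mathbb{F}_2$ on the set $G$, whose distribution is invariant under left translations.

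\begin{Theorem}\label{th:main}
Let $T$ be an unstable first order theory. Then $T^R_G$ has a model completion if and only if $G$ is amenable.
\end{Theorem}

\begin{Proof}
One direction is Corollary \ref{cor:rand}. Assume that $G$ is not amenable. We verify the hypothesis of Lemma \ref{limit} in two cases.

\medskip\noindent
{\em Case 1: $T$ has the independence property.}
Choose an $L$-formula $\varphi$, an $L_S$-indiscernible sequence $(a_i)_{i<\omega}$ and a tuple $c$ such that $\varphi(c,a_i)$ holds exactly for even $i$. By non-amenability there is a finite symmetric $S\subset G$ with $|CS\setminus C|\ge|C|$ for all finite $C\subset G$. Join $g$ to $gh$ for each $h\in S$, and choose $m$ with $4^m>|S|$.

Let $y=(u_j,v_j)_{j<m}$. In the process $p_k$, all the $u_{g,j}$ and $v_{g,j}$ are independent and uniform in $\{a_i:i<2k\}$. In the process $q_k$ they are again independent, but the $u_{g,j}$ are uniform among those $a_i$ with $i$ even, the $v_{g,j}$ are uniform among those with $i$ odd, and $x_g=c$ for all $g$.
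In both processes, as $k\to\infty$, any finitely many of the chosen indices become distinct and uniformly ordered. By indiscernibility, $p_k$ and the marginals of $q_k$ converge to the same $p$. Let $q$ be a cluster point of the $q_k$, and let $\theta$ be
\[
\bigwedge_{j<m}\big(\varphi(x_1,u_{1,j})\wedge\neg\varphi(x_1,v_{1,j})\big)\ \wedge\ \bigwedge_{h\in S}x_h=x_1 .
\]
Then $q(\theta)=1$.

Fix $k$. For $W\subset\{a_i:i<2k\}$, let $G_W$ be the set of $g$ such that $u_{g,j}\in W$ and $v_{g,j}\notin W$ for all $j$. Under $p_k$, the elements of $G$ belong to $G_W$ independently, each with probability at most $4^{-m}$. The expected number of self-avoiding paths of length $n$ in $G_W$ from a given vertex is at most $(|S|4^{-m})^n$, which tends to $0$. So almost surely all components of all the finitely many sets $G_W$ are finite. This event depends only on the equalities among the variables $y_G$.

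Let $r$ be an invariant extension of the reduct of $p_k$. Call $g$ {\em good} if $g\theta$ holds, and {\em bad} otherwise. On a component $C$ of the set of good elements, $x_g$ is constant. Hence $C$ lies in a single $G_W$ and is finite. All elements of $CS\setminus C$ are bad.

We now use mass transport \cite{BLPS}. Let each $g\in C$ distribute a unit mass equally over $CS\setminus C$. A bad element receives at most $1$ from each adjacent component, and so at most $|S|$ in all. If $f(g,h)$ is the mass sent from $g$ to $h$, invariance gives
$\sum_h\mathbb{E}f(1,h)=\sum_h\mathbb{E}f(h^{-1},1)$.
Therefore $r(\theta)\le|S|(1-r(\theta))$, and we can take $\eps=1/(|S|+1)$.

\medskip\noindent
{\em Case 2: $T$ does not have the independence property.}
Fix an $L$-formula $\varphi$ and the type of an $L_S$-indiscernible sequence in which $\varphi(a_i,a_j)$ holds if and only if $i<j$. We may index such a sequence by any linear order. There is a finite bound on the number of alternations of $\varphi(c,a_j)$ along it, independent of $c$.

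Take two hyperbolic M\"obius transformations of the circle $\R/\Z$ which have disjoint sets of fixed points and freely generate a free group. They preserve no common probability measure, since an invariant measure for either one is carried by its fixed points. By weak compactness there is $\delta>0$ such that no probability measure is within $\delta$, on every Borel set, of both of its images.

Lift the two maps to increasing homeomorphisms $s_1,s_2$ of $\R$ commuting with $t\mapsto t+1$. They generate a copy of $\mathbb{F}_2$, and each nontrivial element has only countably many fixed points. Choose $o\in\R$ with trivial stabilizer, and let $Q=\mathbb{F}_2o+\Z$.

Let $*$ be the random action given by Fact \ref{GL}. Let $J$ be the quotient of $G\times Q$ by the identifications $(g,t)\sim(w*g,wt)$ for $w\in\mathbb{F}_2$. Each $*$-orbit $O\subset G$ contributes a part $J_O$, which is naturally ordered as a copy of $Q$. Order the set of orbits by independent uniform labels, and order $J$ as the sum of the $J_O$. Take our indiscernible sequence indexed by $J$. With $y=((u_t)_{t\in Q},v)$, define the process $p_k$ by
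\[
u_{g,t}=a_{[g,t]},\qquad v_g=a_{[g,o+k]} .
\]
The action $*$ can be read from the type, because $s_i*g=h$ if and only if $u_{h,s_io}=u_{g,o}$.

The relative order of the points $[g,o+k]$ does not depend on $k$, since $\mathbb{F}_2$ commutes with integer translations. As $k$ grows, each of them passes every fixed point of its own part $J_O$. So $p_k$ converges to a process $p$ with the following description: each $J_O$ is replaced by two consecutive copies, the $u_{g,t}$ are taken from the first copy, and $v_g$ is indexed by $[g,o]$ in the second.
Insert a new point between the two copies, and let $x_g$ be the term of the sequence at that point for all $g\in O$. This defines a process $q$ with marginal $p$.

Choose a finite $S\subset G$ such that $s_i*1\in S$ with probability at least $1-\delta/2$, for $i=1,2$. Let $\theta$ be
\[
\neg\varphi(x_1,u_{1,o})\wedge\varphi(x_1,v_1)\wedge
\bigwedge_{i=1,2}\ \bigwedge_{h\in S}\big(u_{h,s_io}=u_{1,o}\to x_h=x_1\big).
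\]
Then $q(\theta)=1$.

Suppose that $r$ is an invariant extension of the reduct of $p_k$ with $r(\theta)>1-\delta/2$. Put
$A_g=\{t\in Q:\varphi(x_g,u_{g,t})\}$.
Almost surely this is a finite union of convex subsets of $Q$. If $A_g$ is neither $\emptyset$ nor $Q$, let $\xi_g$ be the supremum of those $t\in Q$ for which membership in $A_g$ is constant on $Q\cap(-\infty,t]$. It is a real number. Otherwise let $\xi_g=0$.

With probability greater than $1-\delta$, the formula $\theta$ holds and $h=s_i*1$ lies in $S$. In that event $o\notin A_1$ and $o+k\in A_1$. Also $x_h=x_1$ and $u_{h,s_it}=u_{1,t}$ for all $t$, so $A_h=s_iA_1$. Thus $\xi_{s_i*1}=s_i\xi_1$ with probability greater than $1-\delta$.
On the other hand, for every Borel set $B$, invariance gives
\[
r(\xi_{s_i*1}\in B)=\sum_h r(s_i*1=h,\ \xi_h\in B)=\sum_h r(s_i*h^{-1}=1,\ \xi_1\in B).
\]
The last sum is $r(\xi_1\in B)$, because $s_i$ acts on $G$ as a permutation. So the distribution of $\xi_1$ modulo $1$ is within $\delta$ of its images under both $s_1$ and $s_2$. This contradicts the choice of $\delta$, and we can take $\eps=\delta/2$.
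\end{Proof}

\begin{Corollary}
Let $T$ be the theory of the random graph. Then $T^R_G$ has a model companion if and only if $G$ is amenable.
\end{Corollary}

\begin{Proof}
Suppose that $G$ is non-amenable and that a companion exists. Use Case 1 with $\varphi$ the edge relation, and form $N$ as in Lemma \ref{limit}. Amalgamation was needed only to satisfy $\theta$ in an extension of $N$, and here we can do that directly.

The type of $N$ is an invariant random graph whose vertices are named by the elements of $N$. The vertices $u_{g,j}$ and $v_{g,j}$ are almost surely all distinct. Add a vertex $c$, fixed by $G$ and adjacent exactly to the $u_{g,j}$. Then repeat the following step $\omega$ times. For each finite set of names already present, add a new named vertex, joined at this step exactly to the vertices with those names.

The group acts on the names and preserves the distribution. The graph obtained is a model of $T$. Given a formula and finitely many names as parameters, a fixed finite list of names contains a witness whenever one exists. So the simple elements with values in the names give a model of $T^R_G$, as in Lemma \ref{limit}. It extends $N$, and $c$ satisfies $\theta$ with probability $1$.
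\end{Proof}

\section{Banach spaces with a group action}

Amenability is not the right condition for every convex theory. Let $T$ be the theory of the Gurarij space, which is the model completion of the theory of real Banach spaces \cite{BYH}. A model of $U_G$ is an invariant subset of the unit ball of a Banach space on which $G$ acts by linear isometries. So $T_G$ and the theory of Banach spaces with such an action have the same model companion, if they have one.

\begin{Fact}\label{exact}
\begin{enumerate}
\item[{\rm (1)}] {\rm \cite{HR, Oz}} $G$ is exact if and only if it has property A: for each finite $F\subset G$ and $\eps>0$ there are a finite $D\subset G$ and probability measures $\lambda_g$ on $gD$ such that $\|\lambda_{gf}-\lambda_g\|_1\le\eps$ for all $g\in G$ and $f\in F$. A group is exact if all its finitely generated subgroups are.
\item[{\rm (2)}] {\rm (Elek \cite{E})} If a finitely generated group is not exact, there is $c>0$ such that for every $k$ its Cayley graph has a nonempty finite subgraph $\Gamma_k$ with the following property. From every set $A$ of at most $k$ vertices of $\Gamma_k$, at least $c|A|$ edges of $\Gamma_k$ lead out of $A$.
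\end{enumerate}
\end{Fact}

\begin{Theorem}\label{th:banach}
The theory of Banach spaces with an action of $G$ by linear isometries has a model companion if and only if $G$ is exact.
\end{Theorem}

\begin{Proof}
Any family of Banach spaces containing a common subspace has a canonical amalgam, a quotient of their $\ell^1$-sum. This gives condition (a) of Lemma \ref{crit}. It also gives (b): if $G$ acts on $X$ and $X\subset Y$, amalgamate copies $Y_g$ of $Y$, where $X$ is mapped into $Y_g$ by $g^{-1}$. So we must decide when the restriction maps are open.

By the Hahn--Banach theorem, an invariant type in $n$ variables corresponds to a nonempty compact, convex, symmetric, shift-invariant set $K\subset([-1,1]^n)^G$. This is the set of values that functionals of norm at most $1$ take on the orbit. Restriction of types is projection. Types converge when the projections of these sets to each finite subset of $G$ converge in the Hausdorff distance. We use the maximum norm on coordinates.

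\medskip
Suppose first that $G$ is exact. Let $K\in I_{xy}$ have projection $P\in I_y$. Fix a finite $F\ni1$ and $\eps>0$. Take $D\ni1$ and $\lambda_g$ as in Fact \ref{exact}(1), and put $E=D^{-1}F$. Let $P'\in I_y$ be $\eps$-close to $P$ on $DE$.
Let $K'$ consist of all $(\xi,\eta)$, with coordinates in $[-1,1]$ and $\eta\in P'$, such that on each $gF$ the pair $(\xi,\eta)$ is $\eps$-close to some element of $K$. Then $K'\in I_{xy}$. We show that $K'$ projects onto $P'$ and is $\eps$-close to $K$ on $F$.

Let $\eta\in P'$. By invariance, for each $t\in G$ there is $(\xi^t,\eta^t)\in K$ such that $\eta^t$ is $\eps$-close to $\eta$ on $tE$. Put
\[
\xi_g=\sum_t\lambda_g(t)\,\xi^t_g .
\]
For fixed $g$, the point $(\bar\xi,\bar\eta)=\sum_t\lambda_g(t)(\xi^t,\eta^t)$ belongs to $K$. For $f\in F$ we have
$|\xi_{gf}-\bar\xi_{gf}|\le\|\lambda_{gf}-\lambda_g\|_1\le\eps$.
Also $|\eta_{gf}-\bar\eta_{gf}|\le\eps$, since $gf\in tE$ whenever $t\in gD$. Hence $(\xi,\eta)\in K'$, and $K'$ projects onto $P'$.

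Given $(\xi',\eta')\in K$, choose $\eta\in P'$ that is $\eps$-close to $\eta'$ on $DE$. Repeat the construction with $(\xi^t,\eta^t)=(\xi',\eta')$ for all $t\in D$. For $g=1$ we get $(\bar\xi,\bar\eta)=(\xi',\eta')$. So $K'$ has an element $\eps$-close to $(\xi',\eta')$ on $F$. The reverse approximation holds by the definition of $K'$. This proves openness.

\medskip
Now suppose that $G$ is not exact. We use bounded flows, in the spirit of Block and Weinberger \cite{BW}. Let $S$ be a finite set generating a non-exact subgroup, and take $c$ and $\Gamma_k$ from Fact \ref{exact}(2). Regard $(g,s)\in G\times S$ as an edge from $g$ to $gs$. Let $V_k$ be the vertex set of $\Gamma_k$, and let $E_k$ be the set of pairs $(g,s)$ which represent its edges.

For $\xi=(\xi_{g,s})$ and $\eta=(u_g,v_{g,s})$, with coordinates in $[-1,1]$, consider the conditions
\begin{align}
&|\xi_{g,s}|+|v_{g,s}|\le1,\label{cap}\\
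&\sum_{s\in S}(\xi_{g,s}-\xi_{gs^{-1},s})=c\,u_g.\label{div}
\end{align}
Define $\eta^k$ by letting $u$ be the indicator of $V_k$ and $v$ the indicator of the complement of $E_k$. Let $P_k$ be the closed symmetric convex hull of the translates of $\eta^k$.

Let $W\subset G$ have at most $k$ elements, and put $A=W\cap V_k$. Every $B\subset A$ has at least $c|B|$ edges of $\Gamma_k$ leading out of it. By the max-flow min-cut theorem, there is a flow supported on $E_k$, bounded by $1$, with divergence $c$ at each point of $A$. So for $\eta=\eta^k$ we can satisfy (\ref{cap}) everywhere and (\ref{div}) on $W$.
The set of $\eta$ for which this is possible for all such $W$ is closed, convex, symmetric and invariant. Hence it contains $P_k$.

Pass to a subsequence along which $P_k$ converges to some $P$. By compactness, for each $\eta\in P$ there is $\xi$ satisfying (\ref{cap}) and (\ref{div}) everywhere. The set $K$ of all such pairs is an invariant type with projection $P$.

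Suppose that the restriction map is open, and let $\eps>0$. For large $k$ there is an invariant type $K_k$ projecting onto $P_k$ whose elements satisfy (\ref{cap}) and (\ref{div}) up to $\eps$ at $g=1$. By invariance they do so at every $g$. Choose $(\xi,\eta^k)\in K_k$. Then $|\xi_{g,s}|\le\eps$ outside $E_k$.
Sum (\ref{div}) over $V_k$. Edges with both ends in $V_k$ cancel. At most $2|S||V_k|$ edges have exactly one end in $V_k$, and none of them is in $E_k$. Thus
\[
(c-\eps)|V_k|\le2|S|\,\eps\,|V_k|,
\]
which is false for small $\eps$.
\end{Proof}

\section{Some remarks}

For metric spaces no condition on the group is needed.

\begin{Theorem}
If $T$ is the theory of the Urysohn sphere, then $T_G$ has a model completion for every $G$.
\end{Theorem}

\begin{Proof}
Conditions (a) and (b) follow as in Theorem \ref{th:banach}, using the free amalgam of metric spaces truncated at $1$.
Let $q$ be an invariant pseudometric on $x_Gy_G$, with restriction $p$ to $y_G$. Fix a finite $F\subset G$ and $\eps>0$. Call a pair of variables {\em short} if it lies in $x_{gF}y_{gF}$ for some $g$. Let $p'\in I_y$ be within $\eps$ of $p$ on all pairs that are joined by at most $2/\eps+1$ short steps. By invariance, this is a neighbourhood condition.

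Let $q'$ be the largest pseudometric bounded by $1$ with $q'\le p'$ on $y_G$ and $q'\le q+\eps$ on short pairs. It is invariant, and it is computed from shortest paths made of these two kinds of steps. A path of length less than $1$ has at most $1/\eps$ steps of the second kind. A run of such steps between two variables of $y_G$ has length at least $p+\eps\ge p'$. Hence $q'$ extends $p'$.

Now take a path of length less than $1$ joining a short pair. If it avoids $y_G$, its length is at least the $q$-distance of its ends. Otherwise its first and last points in $y_G$ are joined by at most $2/\eps+1$ short steps, so the part between them has length at least $p'\ge p-\eps$. In both cases the whole path has length at least $q-\eps$. So $|q'-q|\le\eps$ on short pairs, and Lemma \ref{crit} applies.
\end{Proof}

Thus the randomized random graph, the Gurarij space and the Urysohn sphere have generic actions of exactly the amenable groups, the exact groups and all groups, respectively.

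Instability cannot be dropped from Theorem \ref{th:main}. If $T$ is the theory of two named points, then $T^R$ is the theory of atomless probability algebras, and $T^R_G$ has a model completion when $G$ is a finitely generated free group \cite{BHI}. We have not determined which pairs of a stable theory and a non-amenable group admit one.

\end{document}
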